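\documentclass[11pt]{article}

\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bG}{\boldsymbol{G}}
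\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\CI}{\texttt{CI}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\colsp}{\mathrm{colsp}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\Normal}{\mathsf{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
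\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Inference Without Benign Overfitting:\\ Minimum-Norm Interpolators in an Arbitrary Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models that interpolate noisy data are usually judged by whether their overfitting is benign, that is, by their prediction risk. Much less is known about whether they support inference. We develop a distribution theory for the unpenalized treatment coefficient of the minimum-norm interpolator in an arbitrary norm. The setting is an observational study with a constant treatment effect, arbitrary fixed covariates, and non-Gaussian errors. We first prove a Berry--Esseen bound that holds for every convex regression procedure, with no requirement on smoothness, curvature, or dimension. When noise is, up to a constant, as costly to fit as any vector of the same length, we show that the interpolator is minimax rate optimal. Under two further conditions on its dual solution, we obtain a root-$n$ normal scale mixture law and valid, tuning-free confidence intervals of root-$n$ length. All conditions are verified for two-layer ReLU networks of minimum weight norm in any fixed dimension, given separated covariates, a continuous outcome regression, and a propensity score in the Barron class. Finally, we show that benign overfitting is neither necessary nor sufficient for valid inference, but is necessary for efficient inference.
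\end{abstract}

\noindent\textbf{Keywords:} Berry--Esseen bound; convex order; neural network; partially linear model; treatment effect.

\section{Introduction}\label{sec:intro}

\subsection{Recent interest in inference from interpolators}
A model that fits noisy training data exactly can still predict well. This phenomenon, called benign overfitting, is now well understood for the ordinary least squares (OLS) interpolator \citep{bartlett,hastie,tsigler}, and in part for other norms \citep{koehler}. It is also fragile. In fixed dimension, standard kernel and neural network interpolators can be inconsistent \citep{rakhlin,joshi}.

\citet{shen} asked how far the good behavior of interpolators extends from prediction to estimation and inference. To estimate a treatment effect, they proposed to interpolate the outcomes while minimizing the norm of all coefficients other than the treatment and the intercept. They derived a closed form for this \emph{partially regularized} OLS interpolator and reported favorable simulations, but left consistency and Gaussian approximation open. \citet{yang} added conservative estimators of the noise variance. \citet{song} obtained design-based intervals for a related estimator in randomized experiments, with widths that depend on unobserved quantities. For nonlinear interpolators such as neural networks, we know of no distribution theory in observational studies.

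Two routes to a limit law are available, and neither reaches a general interpolator. (i) Semiparametric theory for flexible learners starts from a consistent estimate of the nuisance function \citep{chernozhukov,farrell,yan}. For an interpolator, this presupposes benign overfitting. (ii) High-dimensional theory dispenses with consistency. In exchange, it requires a linear estimator \citep{cattaneo,hanxu}, Gaussian covariates \citep{bellecshen,belleczhang,celentano}, or a smooth objective with curvature \citep{lei,louart}; see \citet{liu} on the difficulty of removing these requirements. An interpolating ReLU network has none of these properties. In this paper we take a third route, which uses only the convexity of the fitting problem and the randomness of the treatment.

\subsection{Contributions}
We study the treatment coefficient $\htau$ of an arbitrary convex regression procedure. Minimum-norm interpolators are the main example. Their residuals vanish, but the Lagrange multipliers of the interpolation constraints do not, and our analysis is organized around this \emph{dual residual}. Table~\ref{tab:summary} lists the main results.

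\medskip\noindent\textit{Finite-sample results.} Section~\ref{sec:finite} applies to every convex procedure and every set of covariates.
\begin{enumerate}[label=(\alph*)]
\item \textit{Confidence intervals.} The dual residual yields an interval that is valid with no model for the control outcomes (Proposition~\ref{prop:ci}). For every norm with a bounded Donsker unit ball, a tuning-free version is asymptotically valid when the propensity score has finite norm, however badly the interpolator predicts (Corollary~\ref{cor:donsker}).
\item \textit{Berry--Esseen bound.} We approximate the distribution function of $\htau$ by an explicit normal mixture. The constant in the error bound is absolute (Theorem~\ref{thm:be}).
\end{enumerate}

\noindent\textit{Asymptotic results.} Section~\ref{sec:asymptotic} adds one geometric condition: noise is, up to a constant, as costly to fit as any vector of the same length.
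\begin{enumerate}[label=(\alph*)]
\item \textit{Rate and optimality.} We obtain the rate of convergence of $\htau$ (Theorem~\ref{thm:rate}). For interpolators, we show that no estimator improves on it in the minimax sense (Theorem~\ref{thm:minimax}).
\item \textit{Limit law.} If the dual residual is spread out and balances the propensity score, then $\sqrt n(\htau-\tau)$ is asymptotically a centered normal scale mixture, and the tuning-free interval has length of order $n^{-1/2}$ (Theorem~\ref{thm:clt}).
\end{enumerate}

\noindent\textit{Applications.} Section~\ref{sec:applications} verifies these conditions for interpolating two-layer ReLU networks (Theorem~\ref{thm:relu}). To our knowledge, this is the first root-$n$ distribution theory under confounding for a network that fits noisy outcomes exactly. We also characterize when the estimator of \citet{shen} is asymptotically centered, and treat quantile regression with proportionally many arbitrary controls. We then return to their question. Benign overfitting is neither necessary nor sufficient for valid inference, but efficiency cannot be attained without it.

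\begin{table}[t]
\centering\small
\caption{Overview of the main results.}\label{tab:summary}
\begin{tabular}{llll}
\toprule
Result & Section & Classical counterpart & Implication\\
\midrule
Corollary~\ref{cor:donsker} & \ref{sec:ci} & Score interval & Valid intervals for every Donsker norm\\
Theorem~\ref{thm:be} & \ref{sec:be} & Berry--Esseen theorem & Law of $\htau$ for every convex procedure\\
Theorem~\ref{thm:clt} & \ref{sec:clt} & Normality of M-estimators & Root-$n$ inference under interpolation\\
Theorem~\ref{thm:minimax} & \ref{sec:minimax} & Gauss--Markov theorem & Rate optimality among all estimators\\
Theorem~\ref{thm:relu} & \ref{sec:relu} & Partially linear regression & Inference from interpolating networks\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}[Scope]
Throughout, the treatment effect is constant and the errors are independent of the treatment given the covariates. Heterogeneous effects and nonconvex fitting problems are not covered.
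\end{remark}

\subsection{Notation}
Let $[n]=\{1,\dots,n\}$. We write $\bone$ for the vector of ones, $\be_i$ for the standard basis vectors, and $\ind$ for an indicator. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and Lipschitz constants refer to it. The subdifferential of a convex function $Q$ is $\partial Q$. The standard normal distribution function is $\Phi$, and $z_{\alpha}=\Phi^{-1}(1-\alpha)$. The vector $\bzeta\in\RR^n$ is standard normal, and $\brho\in\{\pm1\}^n$ has independent uniform signs. Positive constants $c,C$ do not depend on $n$ and may change from line to line. ``With high probability'' means with probability tending to one.

\section{The partially regularized estimator}\label{sec:setup}

\subsection{The profile objective}
For each unit $i\in[n]$ we observe covariates $\bx_i$, a treatment $D_i\in[0,1]$, and an outcome $y_i$. We describe a regression procedure by the cost $Q(\bz)$ of fitting a vector $\bz\in\RR^n$ with the covariates alone.

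\begin{definition}\label{def:estimator}
Let $Q:\RR^n\to\RR$ be a convex function that may depend on the covariates. The \emph{partially regularized estimator} $\htau$ is any measurable minimizer of $t\mapsto Q(\by-t\bD)$.
\end{definition}

Minimizing a convex loss plus a convex penalty over the nuisance parameters always gives a convex $Q$. We assume that a minimizer $\htau$ exists, as it does in the two regimes below.

\subsection{The estimator in the classical regime}
Let $\bW\in\RR^{n\times p}$, with $p<n$, be a matrix of controls with rows $\bw_i^\top$. Let $\ell$ be a convex, $1$-Lipschitz loss with $\ell(0)=0<\ell(x)$ for $x\ne0$. The choice
\begin{equation}\label{eq:Q.classical}
Q(\bz)=\min_{\bbeta\in\RR^p}\sum_{i=1}^n\ell(z_i-\bw_i^\top\bbeta)
\end{equation}
covers least absolute deviations, quantile regression, and Huber regression.

\subsection{The estimator in the high-dimensional regime}
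Let $\cH$ be a vector space of functions with a seminorm $\|\cdot\|_{\cH}$. Assume that constants belong to $\cH$ and have seminorm zero. Write $h(\bX)=(h(\bx_i))_{i\in[n]}$, and assume that every vector in $\RR^n$ has this form. Then
\begin{equation}\label{eq:Q.hd}
Q(\bz)=\inf\{\|h\|_{\cH}:h(\bX)=\bz\}
\end{equation}
is a seminorm on $\RR^n$, and $\htau$ is the treatment coefficient in the problem
\[
\text{minimize }\|h\|_{\cH}\quad\text{subject to}\quad tD_i+h(\bx_i)=y_i\ \text{ for all }i\in[n].
\]
Affine functions with the $\ell_2$-norm of the slope give the estimator of \citet{shen}. Other choices give basis pursuit, kernel interpolation, and two-layer networks of minimum weight norm.

\subsection{The dual residual}
The \emph{dual residual} $\bu(\bz)$ is the element of $\partial Q(\bz)$ with the smallest Euclidean norm. It equals $\nabla Q(\bz)$ for almost every $\bz$. The following facts are standard.

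\begin{proposition}\label{prop:dual}
If $\bu\in\partial Q(\bz)$, then $|\ip{\bu}{\ba}|\le\sup_{\bz'}|Q(\bz'+\ba)-Q(\bz')|$ for all $\ba\in\RR^n$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item \emph{Classical}: under \eqref{eq:Q.classical}, $\bW^\top\bu=\bzero$, and $u_i$ is a subgradient of $\ell$ at the $i$-th residual.
\item \emph{High-dimensional}: under \eqref{eq:Q.hd}, $|\ip{\bu}{h(\bX)}|\le\|h\|_{\cH}$ for all $h\in\cH$, and $\|\bu\|\,\|\bz\|\ge Q(\bz)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first claim, apply the subgradient inequality at $\bz\pm\ba$. This gives the first half of both (a) and (b). If $\bbeta$ is optimal for $\bz$ in \eqref{eq:Q.classical}, then $\bz'\mapsto\sum_i\ell(z_i'-\bw_i^\top\bbeta)$ dominates $Q$ and touches it at $\bz$, so it also has subgradient $\bu$ there. Under \eqref{eq:Q.hd}, the subgradient inequality at $\bzero$ gives $\ip{\bu}{\bz}\ge Q(\bz)$.
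\end{proof}

For quantile regression, $\bu$ is the centered vector of regression rank scores of \citet{gutenbrunner}. For an interpolator, part (b) says that the unit vector $\bu/\|\bu\|$ balances every $h\in\cH$ up to an error $\|h\|_{\cH}\|\bz\|/Q(\bz)$. The more it costs to interpolate, the better the balance.

We also define the \emph{score}
\[
S(t)=\ip{\bu(\by-t\bD)}{\bD}.
\]
Since $-S(t)$ is a subgradient of $t\mapsto Q(\by-t\bD)$, the score is nonincreasing, and
\begin{equation}\label{eq:switch}
S(t)<0\ \Longrightarrow\ \htau\le t,\qquad\qquad S(t)>0\ \Longrightarrow\ \htau\ge t.
\end{equation}

\section{Finite-sample results}\label{sec:finite}

\subsection{Setting}
The covariates are fixed, or conditioned upon. Our first assumption combines a constant effect, unconfoundedness, and overlap.

\begin{assumption}\label{as:design}
We have $\by=\tau\bD+\by^0$. The variables $D_1,\dots,D_n\in[0,1]$ are independent of each other and of $\by^0$, with means $\pi_i$ and variances $v_i\ge v_0>0$.
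\end{assumption}

For a binary treatment, $\by^0$ holds the control outcomes and $\bpi$ the unknown propensity scores. Write $\bV=\bD-\bpi$, $\ip{\ba}{\ba'}_v=\sum_iv_ia_ia_i'$, and $\|\ba\|_v^2=\ip{\ba}{\ba}_v$. Note that $\|\ba\|_v\le\|\ba\|/2$. We measure confounding by a number $A\in[0,\infty]$ such that
\begin{equation}\label{eq:A}
|Q(\bz+\bpi)-Q(\bz)|\le A\quad\text{for all }\bz .
\end{equation}
By Proposition~\ref{prop:dual}, $|\ip{\bu(\bz)}{\bpi}|\le A$ for all $\bz$. Under \eqref{eq:Q.classical} we may take $A=0$ if $\bpi\in\colsp(\bW)$. Under \eqref{eq:Q.hd} we may take $A=Q(\bpi)$, which is at most the $\cH$-norm of the propensity score.

\begin{assumption}\label{as:error}
We have $\by^0=\bg+\beps$ for a fixed $\bg\in\RR^n$, where $\varepsilon_i=\sigma_i\xi_i$ and $0<\sigma_-\le\sigma_i\le\sigma_+$. The $\xi_i$ are independent copies of a variable $\xi$ with mean zero and variance one. Its density $f$ is positive and absolutely continuous, and $\psi=-f'/f$ satisfies $\EE\psi(\xi)^2<\infty$.
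\end{assumption}

Let $f_i$ be the density of $\varepsilon_i$. Put $\varphi_i=\sqrt{f_i}$, $\psi_i=-f_i'/f_i$, and $\bpsi=(\psi_i(\varepsilon_i))_{i\in[n]}$.

\subsection{Confidence intervals from the dual residual}\label{sec:ci}
For $a\ge0$ and $\nu>0$, let $\CI(a,\nu)$ be the smallest interval that contains $\htau$ and every $t$ with
\[
|S(t)|\le a+\frac{\nu}{2}\,\|\bu(\by-t\bD)\| .
\]

\begin{proposition}\label{prop:ci}
Under Assumption~\ref{as:design}, $\PP\{\tau\in\CI(A,\nu)\}\ge1-2e^{-\nu^2/2}$.
\end{proposition}
\begin{proof}
The vector $\bu=\bu(\by^0)$ is independent of $\bD$, and $|S(\tau)|\le A+|\ip{\bu}{\bV}|$. Given $\by^0$, Hoeffding's inequality shows that $|\ip{\bu}{\bV}|>\nu\|\bu\|/2$ has probability at most $2e^{-\nu^2/2}$.
\end{proof}

Inverting a test built from adjusted outcomes is the approach of \citet{rosenbaum}. Bounding a bias by duality is familiar from \citet{armstrong} and \citet{hirshberg}. What interpolation adds is that $\|\bu\|$ diverges, so that $A$ need not be known.

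\begin{corollary}[Donsker norms]\label{cor:donsker}
Let the $\bx_i$ be independent draws from $P$, and let $Q$ be given by \eqref{eq:Q.hd}. Suppose that every $h$ with $\|h\|_{\cH}\le1$ differs by a constant from a member of a fixed, uniformly bounded, $P$-Donsker class $\cF$. Let Assumptions~\ref{as:design} and \ref{as:error} hold given the covariates, with $\|\bg\|=O_P(\sqrt n)$ and $\bpi=\pi(\bX)$ for a fixed $\pi\in\cH$. Then
\[
\liminf_{n\to\infty}\PP\{\tau\in\CI(0,\nu)\}\ge1-2e^{-\nu^2/2}.
\]
\end{corollary}

The corollary applies to bounded kernels, to H\"older norms of order above $d/2$ on a cube in $\RR^d$, and to the networks of Section~\ref{sec:relu}. It asks for no smoothness of the outcome regression and no control of the prediction risk. It does not say that the interval is short. For that we need the law of $\htau$.

\subsection{A Berry--Esseen bound for every convex procedure}\label{sec:be}
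Let $\Delta(\ba)=\min\{1,\|\ba\|_\infty/\|\ba\|_v\}$, which is small when no unit dominates $\ba$. For $\ba=\bzero$, set $\Delta(\ba)=1$ and read any ratio with denominator $\|\ba\|_v$ as zero. Define
\[
\omega(t)=\max_{i\in[n]}\Big[\sup_{|a|\le|t|}\|\varphi_i'(\cdot+a)-\varphi_i'\|_{L^2}+\big\{\EE\,\psi_i(\varepsilon_i)^2\min\big(1,t^2\psi_i(\varepsilon_i)^2\big)\big\}^{1/2}\Big].
\]
By scaling, continuity of translation in $L^2$, and dominated convergence, $\omega(t)\to0$ as $t\to0$, uniformly in $n$. For normal, logistic, and Student errors, $\omega(t)=O(|t|)$.

\begin{theorem}[Berry--Esseen bound]\label{thm:be}
Let Assumptions~\ref{as:design} and \ref{as:error} hold, and let $Q$ be any convex function. For $t\in\RR$, put $\bu=\bu(\by^0-t\bpi)$. Then, for an absolute constant $C$,
\begin{equation}\label{eq:be}
\left|\PP(\htau-\tau\le t)-\EE\,\Phi\!\left(\frac{t\ip{\bu}{\bpsi}_v-\ip{\bu}{\bpi}}{\|\bu\|_v}\right)\right|\le C\big\{\EE\Delta(\bu)+\sqrt n\,|t|\,\omega(t)\big\}.
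\end{equation}
\end{theorem}

Informally, $\htau-\tau$ behaves as a normal variable with a random bias $\ip{\bu}{\bpi}/\ip{\bu}{\bpsi}_v$ and a random standard error $\|\bu\|_v/\ip{\bu}{\bpsi}_v$. The number of covariates does not appear in \eqref{eq:be}. For example, least absolute deviations leaves at least $n-p$ nonzero residuals almost surely, and $|u_i|=1$ for each of them. With normal errors and $t=s/\sqrt n$, the right side of \eqref{eq:be} is then of order $(n-p)^{-1/2}+s^2n^{-1/2}$ for every matrix $\bW$.

The usual route to such a result linearizes the score, which requires $\bu(\cdot)$ to be stable. We never linearize. By \eqref{eq:switch}, the event $\{\htau-\tau\le t\}$ is decided by the sign of $\ip{\bu(\bz)}{\bD}$, where $\bz=\by^0-t\bD$. We condition on $\bz$. This freezes $\bu(\bz)$, however irregular it is, and leaves the treatments independent with slightly tilted laws. The score is then a sum of independent variables.

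\begin{remark}[Origins of the argument]
The use of \eqref{eq:switch} goes back to \citet{hodges}, and the tilting is a quantitative form of Le Cam's third lemma. Related conditioning appears in power calculations for conditional randomization tests \citep{katsevich}. \citet{belleczhang} also exploit the randomness of a single column, through Gaussian integration by parts. Our observation is that conditioning on the adjusted outcomes removes every regularity requirement on the fit.
\end{remark}

\section{Asymptotic results}\label{sec:asymptotic}

\subsection{Setting}
We now consider an arbitrary sequence of problems in which $f$, $\sigma_\pm$, $v_0$, and the constant $\kappa$ below stay fixed. Everything else may vary with $n$.

\begin{assumption}\label{as:cost}
The function $Q$ is $b$-Lipschitz for some $b=b_n>0$, and $\EE Q(\by^0)-Q(\bg)\ge\kappa b\sqrt n$ with $\kappa>0$.
\end{assumption}

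No perturbation of length $\sqrt n$ can raise the cost by more than $b\sqrt n$. Assumption~\ref{as:cost} says that noise attains a fixed fraction of this maximum. It involves neither second derivatives nor test error.

\begin{remark}[Geometric view]\label{rem:dvoretzky}
Let $Q$ be a $b$-Lipschitz seminorm with $Q(\bg)=o(b\sqrt n)$. Then Assumption~\ref{as:cost} holds for large $n$ whenever $\{\EE Q(\bzeta)/b\}^2\ge cn$; see Lemma~\ref{lem:transfer}. With the best Lipschitz constant, the left side is the Dvoretzky dimension of $Q$. See \citet{kur} for the use of such Banach space parameters in the study of prediction risk.
\end{remark}

\subsection{Rate of convergence}\label{sec:rate}
In \eqref{eq:be}, the quantity $\ip{\bu}{\bpsi}_v$ plays the part of the curvature of the objective. The next result bounds it from below, even if $Q$ is piecewise linear. Let $\cU_\delta$ be the union of $\partial Q(\bz)$ over all $\bz$ with $\|\bz-\by^0\|\le\delta\sqrt n$.

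\begin{proposition}[Cost implies curvature]\label{prop:curvature}
Under Assumptions~\ref{as:design}, \ref{as:error}, and \ref{as:cost}, there are $c_0,\delta>0$, depending only on $(f,\sigma_\pm,v_0,\kappa)$, such that with high probability
\[
\ip{\bu}{\bpsi}_v\ge c_0b\sqrt n\quad\text{for all }\bu\in\cU_\delta .
\]
\end{proposition}

Convexity gives such a bound for $\ip{\bu}{\beps}$ directly. The difficulty is to replace $\beps$ by $\bpsi$, which need not be monotone in $\beps$, and to insert the weights $v_i$. We do so by showing, through the convex order, that the dual residual of any convex Lipschitz objective is on average a nondecreasing function of the noise.

\begin{theorem}[Rate]\label{thm:rate}
Let Assumptions~\ref{as:design}, \ref{as:error}, and \ref{as:cost} hold, and let $A=o(b\sqrt n)$ satisfy \eqref{eq:A}. Put
\[
r_n=\frac1{\sqrt n}+\frac{A}{b\sqrt n}.
\]
Then $\htau-\tau=O_P(r_n)$. For fixed $\nu$, the length of $\CI(A,\nu)$ is also $O_P(r_n)$.
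\end{theorem}

For an interpolator, the second term of $r_n$ is, up to a constant, the cost of fitting the propensity score divided by the cost of fitting noise.

\subsection{The limit law}\label{sec:clt}
With $\bu=\bu(\by^0)$, define
\[
J_n=\frac{\ip{\bu}{\bpsi}_v}{\sqrt n\,\|\bu\|_v},\qquad I_n=\frac1n\sum_{i=1}^nv_i\,\EE\psi_i(\varepsilon_i)^2 .
\]
Here $I_n$ is the usual efficient information for $\tau$ in the partially linear model \citep{bickel}.

\begin{theorem}[Limit law]\label{thm:clt}
Let Assumptions~\ref{as:design}, \ref{as:error}, and \ref{as:cost} hold, and suppose that
\begin{equation}\label{eq:conditions}
\|\bu\|_\infty=o_P(b)\qquad\text{and}\qquad\ip{\bu}{\bpi}=o_P(b).
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item With high probability $J_n\ge2c_0$. Moreover, $J_n\le\sqrt{I_n}+o_P(1)$, and
\[
\sup_{s\in\RR}\big|\PP\{\sqrt n(\htau-\tau)\le s\}-\EE\,\Phi(sJ_n)\big|\to0 .
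\]
\item The statistic $S(\tau)/\|\bu\|_v$ converges in law to $\Normal(0,1)$. The interval $\CI(0,z_{\alpha/2})$ has asymptotic coverage at least $1-\alpha$ and length $O_P(n^{-1/2})$.
\item If, in addition, $\bu(\cdot)$ is $O(b/\sqrt n)$-Lipschitz, then there are constants $j_n\asymp1$ such that $j_n\sqrt n(\htau-\tau)$ converges in law to $\Normal(0,1)$.
\end{enumerate}
\end{theorem}

Part (a) says that $\sqrt n(\htau-\tau)$ is asymptotically distributed as $Z/J_n$, where $Z$ is an independent standard normal variable. The interval in part (b) needs no estimate of $J_n$, the error law, or the propensity score. The underlying test is conservative only through the bound $v_i\le1/4$. For an interpolator, \eqref{eq:conditions} holds whenever $\max_iQ(\be_i)=o(b)$ and $Q(\bpi)=o(b)$.

\begin{remark}[The mixture cannot be removed]
Split the units into blocks of sizes $n/3$ and $2n/3$, and let $Q(\bz)$ be the larger of the two within-block standard deviations. Take $\bg=\bzero$, standard normal errors, and fair-coin treatments. The hypotheses of Theorem~\ref{thm:clt}(a) hold with $b=\sqrt{3/n}$. Each block attains the maximum with limiting probability $1/2$, and $\bu$ is proportional to the centered errors on that block. Hence $J_n^2$ converges in law to the uniform distribution on $\{1/12,1/6\}$.
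\end{remark}

\begin{remark}[Complete randomization]\label{rem:cre}
Suppose that $Q$ is invariant under adding constants. Then part (a) also holds when a uniformly random set of $n_1$ units is treated, with $\pi_i=n_1/n$ and $v_i=\pi_i(1-\pi_i)$. The proof is in Section~\ref{sec:proof.clt}.
\end{remark}

\subsection{Minimax optimality}\label{sec:minimax}
The Gauss--Markov theorem of \citet{shen} compares the OLS interpolator with linear estimators. We compare a general interpolator with all estimators, at the level of rates. Fix the error law. Let $\mathcal P_n(A)$ be the set of models with binary treatments, $\tau\in\RR$, and
\[
\bpi\in[1/4,3/4]^n,\qquad Q(\bpi)\le A,\qquad\|\bg\|\le\kappa\sqrt n/2 .
\]
The propensity score is regular, while the outcome regression is restricted only in size.

\begin{theorem}[Minimax optimality]\label{thm:minimax}
Let $Q$ in \eqref{eq:Q.hd} be $b$-Lipschitz with $\EE Q(\beps)\ge2\kappa b\sqrt n$, and let $A=o(b\sqrt n)$. Then $\htau-\tau=O_P(r_n)$ uniformly over $\mathcal P_n(A)$. Conversely, for some $c>0$ and all large $n$,
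\[
\inf_{\widetilde\tau}\sup_{\mathcal P_n(A)}\PP(|\widetilde\tau-\tau|\ge cr_n)\ge1/4,
\]
where the infimum is over all estimators.
\end{theorem}

Since $\htau$ does not depend on $A$, it attains the optimal rate at all these levels of confounding at once. In this model, no explicit regularization can improve the rate.

\section{Applications}\label{sec:applications}

\subsection{Two-layer ReLU networks}\label{sec:relu}
Let the covariates be distinct points in the unit ball of $\RR^d$. The \emph{Barron class} $\cH$ consists of the functions
\[
h(\bx)=a_0+\int_{\Sph^d}\big\{\theta^\top(\bx,1)\big\}_+\,d\mu(\theta),
\]
where $\mu$ is a finite signed measure on the unit sphere of $\RR^{d+1}$. The seminorm $\|h\|_{\cH}$ is the least total variation of such a $\mu$ \citep{bach}. By Carath\'eodory's theorem and rescaling of the neurons, $Q(\bz)$ is the least value of $\frac12\sum_j(a_j^2+\|\theta_j\|^2)$ among networks $a_0+\sum_ja_j\{\theta_j^\top(\bx,1)\}_+$ that interpolate $\bz$, at any width above $n$. Thus $\htau$ is the treatment coefficient of the interpolating network of minimum weight norm, with both layers trained.

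\begin{theorem}[Interpolating networks]\label{thm:relu}
Fix $d\ge1$ and $c_1>0$, and suppose that $\|\bx_i-\bx_j\|\ge c_1n^{-1/d}$ for $i\ne j$. Let Assumptions~\ref{as:design} and \ref{as:error} hold with $\bg=g(\bX)$ and $\bpi=\pi(\bX)$, for a fixed continuous function $g$ and a fixed $\pi\in\cH$.
\begin{enumerate}[label=(\alph*)]
\item Assumption~\ref{as:cost} and \eqref{eq:conditions} hold with $b=Cn^{3/(2d)}$. Hence $\sqrt n(\htau-\tau)$ is tight and asymptotically a centered normal scale mixture, and $\CI(0,z_{\alpha/2})$ is asymptotically valid with length $O_P(n^{-1/2})$.
\item The same holds for the minimizer of $\frac12\|\by-t\bD-h(\bX)\|^2+\lambda\|h\|_{\cH}$, for any weight decay $0<\lambda\le\kappa\sqrt n/b$. If also $\lambda\asymp\sqrt n/b$, then the estimator is asymptotically normal.
\end{enumerate}
\end{theorem}

The rate is $n^{-1/2}$ in every dimension, although the network fits every noisy outcome and $g$ is merely continuous. The proof compares three costs:
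\begin{equation}\label{eq:three}
\sup_{\|\bz\|=1}Q(\bz)\le Cn^{3/(2d)},\qquad\max_{i\in[n]}Q(\be_i)\le Cn^{1/d},\qquad\EE Q(\bzeta)\ge cn^{1/2+3/(2d)} .
\end{equation}
The first and last bounds match with no logarithmic loss, as Assumption~\ref{as:cost} requires. The exponent is familiar from the approximation theory of shallow networks \citep{bach,siegel}.

\begin{remark}[Random covariates]
Let the $\bx_i$ be independent with a common bounded density. The number of pairs closer than $c_1n^{-1/d}$ has mean at most $Cc_1^dn$ and variance $O(n)$. Theorem~\ref{thm:relu} therefore applies after discarding an arbitrarily small fixed fraction of the units, chosen from the covariates alone. Corollary~\ref{cor:donsker} applies without discarding any.
\end{remark}

\subsection{The OLS interpolator}\label{sec:ols}
Let $\bW$ have full row rank, let $\bP_{\bone}^\perp$ be the centering matrix, and put $\bG=(\bP_{\bone}^\perp\bW\bW^\top\bP_{\bone}^\perp)^\dagger$. The estimator of \citet{shen} has $Q(\bz)=(\bz^\top\bG\bz)^{1/2}$ and $\htau=\bD^\top\bG\by/\bD^\top\bG\bD$. Define
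\[
B_n=\frac{\bpi^\top\bG\bg}{\sum_iv_iG_{ii}},\qquad s_n^2=\frac{\sum_{i,j}v_iG_{ij}^2\sigma_j^2}{(\sum_iv_iG_{ii})^2}.
\]

\begin{corollary}\label{cor:ols}
Let Assumptions~\ref{as:design} and \ref{as:error} hold. Suppose that $\tr\bG\ge cn\|\bG\|$ and $\bg^\top\bG\bg+\bpi^\top\bG\bpi=o(\tr\bG)$. Then $s_n\asymp n^{-1/2}$, and for every $x\in\RR$,
\[
\PP(\htau-\tau\le xs_n)-\Phi(x-B_n/s_n)\to0 .
\]
In particular, $(\htau-\tau)/s_n$ converges in law to $\Normal(0,1)$ if and only if $\bpi^\top\bG\bg=o(\tr\bG/\sqrt n)$.
\end{corollary}

The numerator of $B_n$ is the inner product of the minimum-norm slopes that interpolate $\bpi$ and $\bg$, so the bias has a doubly robust product form. Because this estimator is linear in $\by$, it could also be studied through limit theorems for quadratic forms, in the manner of \citet{cattaneo} for $p<n$.

\subsection{Robust regression with many controls}

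\begin{corollary}\label{cor:robust}
Let $Q$ be given by \eqref{eq:Q.classical}, where $\bW$ is any matrix with $p\le(1-c_2)n$ for a fixed $c_2>0$. Let Assumptions~\ref{as:design} and \ref{as:error} hold with $\bg,\bpi\in\colsp(\bW)$. Then the conclusions of Theorem~\ref{thm:clt}(a) and (b) hold. If $\ell'$ is Lipschitz, so does the conclusion of (c).
\end{corollary}

The loss may be nonsmooth, and there is no condition on the leverage or conditioning of $\bW$. By comparison, \citet{lei} treat every coefficient of a fully fixed design, but need a smooth, strongly convex loss and regularity conditions on the design.

\subsection{Connections with benign overfitting}\label{sec:benign}
We first show that benign overfitting and valid inference are logically independent.

\begin{example}[Spiked covariates]
Let $\bW=[\sqrt\mu\,\brho,\ \bZ]$, where $\bZ\in\RR^{n\times p}$ has independent standard normal entries, $p\ge2n$, and $\mu n/p\to\infty$. Let $\bg=\brho$ and $\bpi=\bone/2+\brho/4$, with binary treatments. With high probability all eigenvalues of $\bZ\bZ^\top$ are of order $p$, so $\bW\bW^\top$ is comparable to $\mu\brho\brho^\top+p\bI_n$. It follows that $\|\bG\|\asymp1/p$, $\tr\bG\asymp n/p$, and $\brho^\top\bG\brho\asymp1/\mu$. By Corollary~\ref{cor:ols}, $\htau$ has a centered normal limit exactly when $\mu\sqrt n/p\to\infty$. On the other hand, the regression of $\by^0$ on $\bW$ overfits benignly exactly when $p/n\to\infty$ \citep{bartlett,tsigler}. Thus $(p,\mu)=(2n,n)$ gives a centered limit without benign overfitting. The choice $(p,\mu)=(n^2,n^{5/4})$ gives benign overfitting with a bias that dominates the standard error.
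\end{example}

Benign overfitting does matter for efficiency. Let $\widehat y_i$ minimize $Q$ over its $i$-th argument when the other arguments are fixed at $y_j^0$. Under \eqref{eq:Q.hd}, this is the leave-one-out prediction of the minimum-norm interpolator of the control outcomes.

\begin{proposition}[Efficiency requires benign overfitting]\label{prop:efficient}
Let $Q$ be given by \eqref{eq:Q.hd}, let the hypotheses of Theorem~\ref{thm:clt} hold, and suppose that $x\psi(x)>0$ for $x\ne0$. If $\sqrt{nI_n}(\htau-\tau)$ converges in law to $\Normal(0,1)$, then for every $\eta>0$,
\[
\frac1n\sum_{i=1}^n\PP(|\widehat y_i-g_i|>\eta)\to0 .
\]
\end{proposition}

The conclusion is benign overfitting in probability. For randomized experiments with Gaussian covariates, \citet{wager} proved a result in the other direction: risk-consistent regression adjustments are efficient.

\section{Conclusion}
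An interpolator need not predict well to estimate a treatment effect well. A high cost of fitting noise is a warning sign for prediction, but it helps inference in two ways. It forces the dual residual to balance the propensity score, and it supplies the curvature that pins down the treatment coefficient. Under the conditions of Theorem~\ref{thm:clt}, overfitting that is not benign costs only a constant factor in precision.

Several questions remain open. Our argument does not extend to heterogeneous effects, and so does not cover the fully interacted adjustment that \citet{shen} also consider. We do not know whether the limit for exactly interpolating networks is a single normal law, or whether separation of the covariates is needed for the root-$n$ rate. Deeper networks have a nonconvex cost, for which \eqref{eq:switch} is unavailable.

\begin{thebibliography}{99}\small
\bibitem[Armstrong et al.(2020)]{armstrong} T.~B. Armstrong, M.~Koles\'ar, and S.~Kwon. Bias-aware inference in regularized regression models. arXiv:2012.14823, 2020.
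\bibitem[Bach(2017)]{bach} F.~Bach. Breaking the curse of dimensionality with convex neural networks. \emph{J. Mach. Learn. Res.}, 18, 2017.
\bibitem[Bartlett et al.(2020)]{bartlett} P.~L. Bartlett, P.~M. Long, G.~Lugosi, and A.~Tsigler. Benign overfitting in linear regression. \emph{Proc. Natl. Acad. Sci.}, 117, 2020.
\bibitem[Bellec et al.(2022)]{bellecshen} P.~C. Bellec, Y.~Shen, and C.-H. Zhang. Asymptotic normality of robust M-estimators with convex penalty. \emph{Electron. J. Stat.}, 16, 2022.
\bibitem[Bellec and Zhang(2023)]{belleczhang} P.~C. Bellec and C.-H. Zhang. Debiasing convex regularized estimators and interval estimation in linear models. \emph{Ann. Statist.}, 51, 2023.
\bibitem[Bickel et al.(1993)]{bickel} P.~J. Bickel, C.~A.~J. Klaassen, Y.~Ritov, and J.~A. Wellner. \emph{Efficient and Adaptive Estimation for Semiparametric Models}. Johns Hopkins University Press, 1993.
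\bibitem[Boucheron et al.(2013)]{blm} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Cattaneo et al.(2018)]{cattaneo} M.~D. Cattaneo, M.~Jansson, and W.~K. Newey. Alternative asymptotics and the partially linear model with many regressors. \emph{Econometric Theory}, 34, 2018.
\bibitem[Celentano et al.(2023)]{celentano} M.~Celentano, A.~Montanari, and Y.~Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.}, 51, 2023.
\bibitem[Chernozhukov et al.(2018)]{chernozhukov} V.~Chernozhukov, D.~Chetverikov, M.~Demirer, E.~Duflo, C.~Hansen, W.~Newey, and J.~Robins. Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.}, 21, 2018.
\bibitem[Farrell et al.(2021)]{farrell} M.~H. Farrell, T.~Liang, and S.~Misra. Deep neural networks for estimation and inference. \emph{Econometrica}, 89, 2021.
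\bibitem[Gluskin(1989)]{gluskin} E.~D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \emph{Math. USSR-Sb.}, 64, 1989.
\bibitem[Gutenbrunner and Jure\v{c}kov\'a(1992)]{gutenbrunner} C.~Gutenbrunner and J.~Jure\v{c}kov\'a. Regression rank scores and regression quantiles. \emph{Ann. Statist.}, 20, 1992.
\bibitem[H\'ajek and \v{S}id\'ak(1967)]{hajek} J.~H\'ajek and Z.~\v{S}id\'ak. \emph{Theory of Rank Tests}. Academic Press, 1967.
\bibitem[Han and Xu(2023)]{hanxu} Q.~Han and X.~Xu. The distribution of ridgeless least squares interpolators. arXiv:2307.02044, 2023.
\bibitem[Hastie et al.(2022)]{hastie} T.~Hastie, A.~Montanari, S.~Rosset, and R.~J. Tibshirani. Surprises in high-dimensional ridgeless least squares interpolation. \emph{Ann. Statist.}, 50, 2022.
\bibitem[Hirshberg and Wager(2021)]{hirshberg} D.~A. Hirshberg and S.~Wager. Augmented minimax linear estimation. \emph{Ann. Statist.}, 49, 2021.
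\bibitem[Hodges and Lehmann(1963)]{hodges} J.~L. Hodges and E.~L. Lehmann. Estimates of location based on rank tests. \emph{Ann. Math. Statist.}, 34, 1963.
\bibitem[Joshi et al.(2023)]{joshi} N.~Joshi, G.~Vardi, and N.~Srebro. Noisy interpolation learning with shallow univariate ReLU networks. arXiv:2307.15396, 2023.
\bibitem[Katsevich and Ramdas(2022)]{katsevich} E.~Katsevich and A.~Ramdas. On the power of conditional independence testing under model-X. \emph{Electron. J. Stat.}, 16, 2022.
\bibitem[Koehler et al.(2021)]{koehler} F.~Koehler, L.~Zhou, D.~J. Sutherland, and N.~Srebro. Uniform convergence of interpolators: Gaussian width, norm bounds, and benign overfitting. In \emph{NeurIPS}, 2021.
\bibitem[Kur and Bizeul(2026)]{kur} G.~Kur and P.~Bizeul. Minimum norm interpolation via the local theory of Banach spaces: The role of 2-uniform convexity. arXiv:2603.28956, 2026.
\bibitem[Lei et al.(2018)]{lei} L.~Lei, P.~J. Bickel, and N.~El~Karoui. Asymptotics for high dimensional regression M-estimates: Fixed design results. \emph{Probab. Theory Related Fields}, 172, 2018.
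\bibitem[Liu(2024)]{liu} J.~Liu. Stability of a generalized debiased Lasso with applications to resampling-based variable selection. arXiv:2405.03063, 2024.
\bibitem[Louart(2026)]{louart} C.~Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034, 2026.
\bibitem[Mao et al.(2024)]{mao} T.~Mao, J.~W. Siegel, and J.~Xu. Approximation rates for shallow ReLU$^k$ neural networks on Sobolev spaces via the Radon transform. arXiv:2408.10996, 2024.
\bibitem[Ongie et al.(2020)]{ongie} G.~Ongie, R.~Willett, D.~Soudry, and N.~Srebro. A function space view of bounded norm infinite width ReLU nets: The multivariate case. In \emph{ICLR}, 2020.
\bibitem[Rakhlin and Zhai(2019)]{rakhlin} A.~Rakhlin and X.~Zhai. Consistency of interpolation with Laplace kernels is a high-dimensional phenomenon. In \emph{COLT}, 2019.
\bibitem[Rosenbaum(2002)]{rosenbaum} P.~R. Rosenbaum. Covariance adjustment in randomized experiments and observational studies. \emph{Statist. Sci.}, 17, 2002.
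\bibitem[Rothvoss(2017)]{rothvoss} T.~Rothvoss. Constructive discrepancy minimization for convex sets. \emph{SIAM J. Comput.}, 46, 2017.
\bibitem[Shen et al.(2023)]{shen} D.~Shen, D.~Song, P.~Ding, and J.~Sekhon. Benign overfitting beyond prediction: The ordinary least squares interpolator. arXiv:2309.15769, 2023.
\bibitem[\v{S}id\'ak(1967)]{sidak} Z.~\v{S}id\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 62, 1967.
\bibitem[Siegel and Xu(2024)]{siegel} J.~W. Siegel and J.~Xu. Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks. \emph{Found. Comput. Math.}, 24, 2024.
\bibitem[Song(2025)]{song} D.~Song. Design-based finite-sample analysis for regression adjustment. arXiv:2511.15161, 2025.
\bibitem[Tsigler and Bartlett(2023)]{tsigler} A.~Tsigler and P.~L. Bartlett. Benign overfitting in ridge regression. \emph{J. Mach. Learn. Res.}, 24, 2023.
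\bibitem[van der Vaart and Wellner(1996)]{vdvw} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem[Wager et al.(2016)]{wager} S.~Wager, W.~Du, J.~Taylor, and R.~J. Tibshirani. High-dimensional regression adjustments in randomized experiments. \emph{Proc. Natl. Acad. Sci.}, 113, 2016.
\bibitem[Yan et al.(2025)]{yan} S.~Yan, Z.~Chen, and F.~Yao. Semiparametric M-estimation with overparameterized neural networks. arXiv:2504.19089, 2025.
\bibitem[Yang and Shen(2024)]{yang} L.~Yang and D.~Shen. Algebraic and statistical properties of the partially regularized ordinary least squares interpolator. arXiv:2411.06593, 2024.
\end{thebibliography}

\newpage
\appendix
\begin{center}{\Large\textsc{Supplementary Material}}\end{center}

Section~\ref{sec:prelim} states the known results that we use. Sections~\ref{sec:proofs.finite}, \ref{sec:proofs.asymptotic}, and \ref{sec:proofs.applications} prove the results of Sections~\ref{sec:finite}, \ref{sec:asymptotic}, and \ref{sec:applications}.

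\section{Technical preliminaries}\label{sec:prelim}
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:be} \textit{Berry--Esseen inequality.} Let $X_i$ be independent and centered, with total variance $s^2>0$. Then $\sup_x|\PP(\sum_iX_i\le xs)-\Phi(x)|\le\sum_i\EE|X_i|^3/s^3$.
\item\label{F:hel} \textit{Hellinger distance.} The distance $\Hel(p,q)=\|\sqrt p-\sqrt q\|_{L^2}$ dominates the total variation distance. It does not increase under marginalization, and $\Hel^2$ is subadditive over products.
\item\label{F:conc} \textit{Concentration} \citep{blm}. If $F$ is convex and $b$-Lipschitz and the $X_i\in[-L,L]$ are independent, then $\Var F(X_1,\dots,X_n)\le4L^2b^2$. If $F$ is $1$-Lipschitz, then $\Var F(\bzeta)\le1$ and $\PP\{F(\bzeta)\le\EE F(\bzeta)-x\}\le e^{-x^2/2}$ for $x\ge0$. Under a product measure and for fixed $\alpha>0$, the Hamming $\alpha n$-neighborhood of a set of probability at least $1/2$ has probability tending to one.
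\item\label{F:contig} \textit{Contiguity} \citep[Section VI.2.1]{hajek}. Under Assumption~\ref{as:error}, if $\ba_n$ is deterministic with $\|\ba_n\|_\infty=O(n^{-1/2})$, then the law of $\beps-\ba_n$ is contiguous to that of $\beps$. As the sequence is arbitrary, this holds uniformly in the shift. It therefore extends to bounded random shifts of this order that are independent of $\beps$.
\item\label{F:sidak} \textit{\v{S}id\'ak's inequality} \citep{sidak}. The Gaussian measure of a countable intersection of symmetric slabs is at least the product of their measures.
\item\label{F:donsker} \textit{Donsker classes} \citep[Sections 2.3, 2.9, and 2.10]{vdvw}. Let $\cF$ be uniformly bounded and $P$-Donsker, with the usual measurability conventions. Then empirical means and variances converge uniformly over $\cF$. For every $\delta_n\to0$, the supremum of $|\sum_i\rho_i\{h(\bx_i)-Ph\}|$ over $h\in\cF$ with $\Var_P(h)\le\delta_n$ is $o_P(\sqrt n)$.
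\end{enumerate}
Under Assumption~\ref{as:error}, $f$ is bounded, $\varphi_i'=-\psi_i\varphi_i/2\in L^2$, $\int_x^\infty\psi f=f(x)$, $\EE\psi(\xi)=0$, and $\EE\xi\psi(\xi)=1$.

\section{Deferred proofs from Section~\ref{sec:finite}}\label{sec:proofs.finite}

\subsection{Conditioning on the adjusted outcomes}
Fix $t\in\RR$ and write $\omega=\omega(t)$. Put $\bE=\beps-t\bV$ and $\bar\psi_i=\psi_i\,\ind\{|t\psi_i|\le1/2\}$. With respect to the product of Lebesgue measure and the law of $V_i$, the pair $(E_i,V_i)$ has density $p_i(x,a)=f_i(x+ta)$. We compare it with the \emph{reference density}
\[
\widetilde p_i(x,a)=f_i(x)\{1-ta\bar\psi_i(x)\}.
\]
Since $|V_i|\le1$ and $\EE V_i=0$, this is a probability density whose first marginal is $f_i$. Under it, $V_i$ has conditional mean $-tv_i\bar\psi_i(E_i)$ given $E_i$. The definition of $\omega$ gives
\begin{equation}\label{eq:trunc}
\EE(\psi_i-\bar\psi_i)^2(\varepsilon_i)\le4\omega^2,\qquad\EE\{t\bar\psi_i(\varepsilon_i)\}^4\le t^2\omega^2 .
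\end{equation}

\begin{lemma}\label{lem:hellinger}
We have $\Hel(p_i,\widetilde p_i)\le|t|\omega$. Moreover, $R_i=\EE[V_i\mid E_i]+tv_i\psi_i(\varepsilon_i)$ satisfies $(\EE R_i^2)^{1/2}\le4|t|\omega$.
\end{lemma}
\begin{proof}
Assume $t\ne0$ and drop the index $i$. Let $r_a(x)=\varphi(x+ta)-\varphi(x)-ta\varphi'(x)$. Then
\[
\sqrt p-\sqrt{\widetilde p}=r_a+\varphi\cdot\Big\{1-ta\psi/2-\sqrt{1-ta\bar\psi}\Big\}.
\]
For $|a|\le1$ we have $\|r_a\|_{L^2}\le|t|\sup_{|a'|\le|t|}\|\varphi'(\cdot+a')-\varphi'\|_{L^2}$. Since $|1-z/2-\sqrt{1-z}|\le z^2$ for $|z|\le1/2$, the term in braces is at most $|t\psi|\min(1,|t\psi|)$ in absolute value. This proves the first claim.

The variable $V$ ranges over an interval of length one. Its conditional means under $p$ and $\widetilde p$ therefore differ by at most $\Hel\{p(\cdot\mid x),\widetilde p(\cdot\mid x)\}$. Writing $p(x)$ and $\widetilde p(x)$ for the marginals,
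\[
\sqrt{p(x)}\Big\{\sqrt{p(a\mid x)}-\sqrt{\widetilde p(a\mid x)}\Big\}=\sqrt{p(x,a)}-\sqrt{\widetilde p(x,a)}+\Big\{\sqrt{\widetilde p(x)}-\sqrt{p(x)}\Big\}\sqrt{\widetilde p(a\mid x)} .
\]
By \ref{F:hel}, the root mean square of $\EE[V\mid E]+tv\bar\psi(E)$ is thus at most $2|t|\omega$.

It remains to replace $\bar\psi(E)$ by $\psi(\varepsilon)$. Given $V=a$, the root mean square of their difference is the $L^2(dx)$ norm of
\[
\{\bar\psi(x)-\psi(x+ta)\}\varphi(x+ta)=\bar\psi\cdot(r_a-ta\psi\varphi/2)+(\bar\psi-\psi)\varphi+2\{\varphi'(x+ta)-\varphi'(x)\}.
\]
Since $|t\bar\psi|\le\min(1/2,|t\psi|)$, the three terms have norms at most $\omega$, $2\omega$, and $2\omega$. As $v\le1/4$, we obtain $(\EE R^2)^{1/2}\le(2+5/4)|t|\omega$.
\end{proof}

\begin{lemma}\label{lem:tilt}
For all Borel maps $\ba:\RR^n\to\RR^n$ and $m:\RR^n\to\RR$,
\[
\left|\PP\{\ip{\ba(\bE)}{\bV}\le m(\bE)\}-\EE\,\Phi\!\left(\frac{m(\beps)+t\ip{\ba(\beps)}{\bpsi}_v}{\|\ba(\beps)\|_v}\right)\right|\le C\big\{\EE\Delta(\ba(\beps))+\sqrt n|t|\omega\big\},
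\]
where $C$ is absolute. The same holds with a strict inequality inside the probability.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hellinger} and \ref{F:hel}, we may replace the law of $(\bE,\bV)$ by $\prod_i\widetilde p_i$ at a cost of $\sqrt n|t|\omega$. Under this law, $\bE$ is distributed as $\beps$. Condition on $\bE$, evaluate $\ba$, $m$, $\psi_i$, and $\bar\psi_i$ there, and assume that $\ba\ne\bzero$, since otherwise $\Delta(\ba)=1$.

The $V_i$ are now independent with means $-tv_i\bar\psi_i$. Their variances are
\[
\widetilde v_i=v_i-t\bar\psi_i\mu_{3i}-(tv_i\bar\psi_i)^2,
\]
where $\mu_{3i}$ is the third moment of $V_i$ under its original law. As $|\mu_{3i}|\le v_i$, we have $|\widetilde v_i-v_i|\le2v_i|t\bar\psi_i|$. Also $\widetilde v_i\ge v_i/2$, because the tilt is at least $1/2$. Put $s=\|\ba\|_v$ and $\widetilde s^2=\sum_ia_i^2\widetilde v_i\in[s^2/2,2s^2]$. Each third absolute central moment is at most $\widetilde v_i$. By \ref{F:be}, the conditional probability, with either inequality, is within $C\Delta(\ba)$ of
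\[
\Phi\big\{(m+t\ip{\ba}{\bar\bpsi}_v)/\widetilde s\big\}.
\]
Let $\alpha_i=|a_i|\sqrt{v_i}/s$, so that $\sum_i\alpha_i^2=1$ and $\max_i\alpha_i\le\Delta(\ba)$. Replacing $\widetilde s$ by $s$ changes the last display by at most a constant times
\[
|\widetilde s^2/s^2-1|\le2\sum_i\alpha_i^2|t\bar\psi_i|\le\sum_i\alpha_i^3+\sum_i\alpha_i(t\bar\psi_i)^2\le\Delta(\ba)+\Big\{\sum_i(t\bar\psi_i)^4\Big\}^{1/2}.
\]
Replacing $\bar\bpsi$ by $\bpsi$ then changes it by at most $|t|\,\|\bpsi-\bar\bpsi\|_v$. Take expectations and use \eqref{eq:trunc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:be}}
\begin{proof}
The vector $\by^0-t\bD$ has a density, so $Q$ is almost surely differentiable there. On that event, $\htau=\tau+t$ forces $S(\tau+t)=0$. With \eqref{eq:switch}, this gives, up to null sets,
\[
\{S(\tau+t)<0\}\subseteq\{\htau-\tau\le t\}\subseteq\{S(\tau+t)\le0\}.
\]
Put $\ba(\bE)=\bu(\bg-t\bpi+\bE)$. Then $S(\tau+t)=\ip{\ba(\bE)}{\bV}+\ip{\ba(\bE)}{\bpi}$ and $\ba(\beps)=\bu(\by^0-t\bpi)$. Apply Lemma~\ref{lem:tilt} with $m=-\ip{\ba}{\bpi}$.
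\end{proof}

\subsection{Proof of Corollary~\ref{cor:donsker}}
\begin{proof}
We show that $Q(\by^0)/\sqrt n\to\infty$ in probability. Let $m$ be the median of $\xi$, and let $\rho_i$ be the sign of $\xi_i-m$. These are independent uniform signs, independent of the covariates, and $\EE\rho_i\xi_i=\EE|\xi-m|>0$. Write $\bar y$ for the average of $\by^0$. Both $\ip{\brho}{\bg}$ and $\bar y\ip{\brho}{\bone}$ are $O_P(\sqrt n)$. Hence, with high probability,
\begin{equation}\label{eq:corr}
\ip{\brho}{\by^0-\bar y\bone}\ge cn .
\end{equation}
Fix $K>0$. If $Q(\by^0)<K\sqrt n$, then $\by^0=a\bone+K\sqrt n\,h(\bX)$ for some $a\in\RR$ and $h\in\cF$. The empirical variance of $h$ is at most $\|\by^0\|^2/(Kn)^2=O_P(1/n)$. By \ref{F:donsker}, $\Var_P(h)=o_P(1)$, and the left side of \eqref{eq:corr} is $K\sqrt n\cdot o_P(\sqrt n)$. Therefore $\PP\{Q(\by^0)<K\sqrt n\}\to0$.

By Proposition~\ref{prop:dual}(b), $\|\bu(\by^0)\|\to\infty$ in probability. For any $\eta\in(0,\nu)$, it follows that $\|\pi\|_{\cH}\le\eta\|\bu(\by^0)\|/2$ with high probability. The proof of Proposition~\ref{prop:ci} now gives coverage at least $1-2e^{-(\nu-\eta)^2/2}-o(1)$. Let $\eta\to0$.
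\end{proof}

\section{Deferred proofs from Section~\ref{sec:asymptotic}}\label{sec:proofs.asymptotic}

\subsection{Three lemmas on convex Lipschitz functions}
In this subsection, Assumption~\ref{as:error} holds and $Q$ is convex and $b$-Lipschitz. All its subgradients have norm at most $b$.

\begin{lemma}\label{lem:transfer}
If $Q$ is a seminorm and $\EE Q(\bzeta)\ge cb\sqrt n$, then $\EE Q(\by^0)-Q(\bg)\ge c'b\sqrt n-2Q(\bg)$ for a constant $c'>0$.
\end{lemma}
\begin{proof}
The function $\ba\mapsto\EE Q((\rho_ia_i)_i)$ is convex and even in each coordinate, so it is nondecreasing in each $|a_i|$. Choose $L$ with $\EE\zeta_1^2\ind\{|\zeta_1|>L\}\le c^2/4$. Then
\[
L\,\EE Q(\brho)\ge\EE Q\big((\zeta_i\ind\{|\zeta_i|\le L\})_i\big)\ge cb\sqrt n/2 .
\]
By symmetrization and Jensen's inequality, $2\EE Q(\beps)\ge\EE Q((\rho_i|\varepsilon_i|)_i)\ge\sigma_-\EE|\xi|\cdot\EE Q(\brho)$. Finally, $Q(\by^0)\ge Q(\beps)-Q(\bg)$.
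\end{proof}

\begin{lemma}\label{lem:conc}
If each $\varepsilon_i'$ is a function of $\xi_i$ with $|\varepsilon_i'|\le C(1+|\xi_i|)$, then $Q(\bg+\beps')-\EE Q(\bg+\beps')=o_P(b\sqrt n)$.
\end{lemma}
\begin{proof}
Clip each $\varepsilon_i'$ to $[-L,L]$. The mean absolute change in $Q$ is at most $b\sqrt n\{\EE(C+C|\xi|-L)_+^2\}^{1/2}$. By \ref{F:conc}, the clipped version has standard deviation at most $2Lb$. Take $L=n^{1/4}$.
\end{proof}

The next lemma makes precise that the dual residual is on average nondecreasing in the noise.

\begin{lemma}\label{lem:monotone}
Let $k\in L^2(f)$ satisfy $\EE k(\xi)=0$ and $\int_x^\infty kf\ge0$ for all $x$. For every $\eta>0$ there is $\delta>0$, depending only on $(k,\eta,f,\sigma_-)$, with the following property. For any deterministic weights $a_i\in[0,1]$, with high probability
\begin{equation}\label{eq:monotone}
\sum_{i=1}^na_iu_ik(\xi_i)\ge-\eta b\sqrt n\quad\text{for all }\bu\in\cU_\delta .
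\end{equation}
\end{lemma}
\begin{proof}
Call $k\in L^2(f)$ \emph{good} if it satisfies the conclusion. The good functions form a convex cone. This cone is closed: by the Cauchy--Schwarz inequality and the law of large numbers, replacing $k$ by $k'$ changes the sum in \eqref{eq:monotone} by at most $2b\sqrt n\|k-k'\|_{L^2(f)}$, with high probability.

\textit{Step 1. Elementary functions are good.} Let $M$ and $N$ be nondegenerate compact intervals with $\max M<\min N$, and consider the elementary function
\[
k=\frac{\ind_N}{\PP(\xi\in N)}-\frac{\ind_M}{\PP(\xi\in M)} .
\]
Let $m$ be the midpoint of the gap between $M$ and $N$. Choose $\theta>0$ with $\theta\|k\|_\infty\le\sigma_-(\min N-m)$, and put $\varepsilon_i'=\varepsilon_i-\theta a_ik(\xi_i)$. Then $\varepsilon_i'$ lies between $\varepsilon_i$ and $\sigma_im$, and it has the same mean as $\varepsilon_i$.

Let $F:\RR\to\RR$ be convex and Lipschitz, with subgradient $s$ at $\sigma_im$. The function $F(x)-sx$ is convex and minimized at $\sigma_im$, so $F(\varepsilon_i')-s\varepsilon_i'\le F(\varepsilon_i)-s\varepsilon_i$. Hence $\EE F(\varepsilon_i')\le\EE F(\varepsilon_i)$. Applying this to one coordinate at a time gives $\EE Q(\bg+\beps')\le\EE Q(\by^0)$.

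Now let $\bu\in\partial Q(\bz)$ with $\|\bz-\by^0\|\le\delta\sqrt n$. The subgradient inequality gives
\[
\theta\sum_ia_iu_ik(\xi_i)\ge Q(\bz)-Q(\bz+\beps'-\beps)\ge Q(\by^0)-Q(\bg+\beps')-2\delta b\sqrt n .
\]
By Lemma~\ref{lem:conc}, the right side is at least $-2\delta b\sqrt n-o_P(b\sqrt n)$. Take $\delta=\theta\eta/4$.

\textit{Step 2. Elementary functions suffice.} Suppose that $k$ satisfies the hypotheses but is outside the closed convex cone generated by the elementary functions. By the separation theorem, there is $h\in L^2(f)$ with $\EE(hk)(\xi)<0$ and $\EE(hk')(\xi)\ge0$ for every elementary $k'$. The second property says that the $f$-weighted average of $h$ over $M$ is at most its average over $N$ whenever $\max M<\min N$. By Lebesgue's differentiation theorem, $h$ agrees almost everywhere with a nondecreasing function. Its upper level sets are then half-lines, so its clipped version $h_L$ satisfies
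\[
\EE(h_Lk)(\xi)=\int_{-L}^L\EE\big[k(\xi)\ind\{h(\xi)>s\}\big]\,ds\ge0 .
\]
Letting $L\to\infty$ gives a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:curvature}}
\begin{proof}
Let $\delta\le\kappa/16$. If $\bu\in\partial Q(\bz)$ and $\|\bz-\by^0\|\le\delta\sqrt n$, then
\[
\ip{\bu}{\beps}\ge Q(\bz)-Q(\bz-\beps)\ge Q(\by^0)-Q(\bg)-2\delta b\sqrt n .
\]
By Assumption~\ref{as:cost} and Lemma~\ref{lem:conc}, the right side exceeds $\frac34\kappa b\sqrt n$ with high probability.

Define $k(x)=(x-\mu_L)\ind\{|x|\le L\}$, where $\mu_L=\EE[\xi\mid|\xi|\le L]$. Fix $L$ so large that $\sigma_+\{\EE(k(\xi)-\xi)^2\}^{1/2}\le\kappa/16$. By the Cauchy--Schwarz inequality and the law of large numbers, with high probability
\begin{equation}\label{eq:kL}
\sum_i\sigma_iu_ik(\xi_i)\ge\tfrac58\kappa b\sqrt n\quad\text{for all }\bu\in\cU_\delta .
\end{equation}
The function $x\mapsto\int_x^\infty kf$ is bounded and vanishes outside $[-L,L]$. Since $f$ is positive and continuous, this function is at most $Kf$ for some constant $K$. Recall that $\int_x^\infty\psi f=f(x)$. Thus both $\psi$ and $K\psi-k$ satisfy the hypotheses of Lemma~\ref{lem:monotone}. With $c=v_0/(K\sigma_+^2)$, write
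\[
v_i\psi_i(\varepsilon_i)=\frac{v_i}{\sigma_i}\psi(\xi_i)=c\sigma_ik(\xi_i)+c\sigma_i(K\psi-k)(\xi_i)+\Big(\frac{v_i}{\sigma_i}-cK\sigma_i\Big)\psi(\xi_i).
\]
The coefficients of the last two terms are nonnegative and bounded. Multiply by $u_i$ and sum. For small enough $\delta$, Lemma~\ref{lem:monotone} shows that these two terms contribute at least $-c\kappa b\sqrt n/8$, with high probability. By \eqref{eq:kL}, the claim holds with $c_0=c\kappa/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
\begin{proof}
Let $t=t_n\to0$ be nonzero, and put $\bu=\bu(\by^0-t\bD)$. This vector is a function of $\bE$, and it lies in $\cU_\delta$ once $|t|\le\delta$. With $\bR$ as in Lemma~\ref{lem:hellinger},
\[
\ip{\bu}{\bV}=\ip{\bu}{\bV-\EE[\bV\mid\bE]}+\ip{\bu}{\bR}-t\ip{\bu}{\bpsi}_v .
\]
The $V_i$ are independent given $\bE$, so the first term has second moment at most $b^2/4$. The second has mean absolute value at most $4b\sqrt n|t|\omega(t)$. Proposition~\ref{prop:curvature} and the inequalities of Chebyshev and Markov give
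\begin{equation}\label{eq:slope}
\PP\Big\{\mathrm{sign}(t)\ip{\bu(\by^0-t\bD)}{\bV}>-\tfrac12c_0|t|b\sqrt n\Big\}\le\frac{C}{nt^2}+o(1).
\end{equation}
Take $t=\pm Kr_n$, so that $|t|b\sqrt n=K(b+A)$ and $nt^2\ge K^2$. Recall that $|S(\tau+t)-\ip{\bu}{\bV}|\le A$. For large $K$, with probability at least $1-C/K^2-o(1)$,
\[
S(\tau+Kr_n)<-(A+\nu b/2)\qquad\text{and}\qquad S(\tau-Kr_n)>A+\nu b/2 .
\]
Since $S$ is nonincreasing and $\|\bu(\cdot)\|\le b$, both $\htau$ and $\CI(A,\nu)$ then lie in $[\tau-Kr_n,\tau+Kr_n]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}\label{sec:proof.clt}
\begin{proof}
\textit{Step 1. Bounds on $J_n$.} The law of large numbers gives $\|\bpsi\|_v^2=nI_n+o_P(n)$, so $J_n\le\sqrt{I_n}+o_P(1)$. By Proposition~\ref{prop:curvature}, with high probability
\begin{equation}\label{eq:ubounds}
cb\le\frac{\ip{\bu}{\bpsi}_v}{\|\bpsi\|_v}\le\|\bu\|_v\le\frac b2,\qquad2c_0\le J_n\le C .
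\end{equation}
With \eqref{eq:conditions}, this gives $\EE\Delta(\bu)\to0$.

\textit{Step 2. Removing the propensity score.} Put $q(s)=Q(\by^0-s\bD/\sqrt n)$ and $q_0(s)=Q(\by^0-s\bV/\sqrt n)$. Fix $s$ and let $t=s/\sqrt n$. By convexity,
\[
-t\ip{\bu(\by^0-t\bV)}{\bpi}\le q(s)-q_0(s)\le-t\ip{\bu(\by^0-t\bD)}{\bpi}.
\]
Both inner products are $o_P(b)$, by \eqref{eq:conditions} and \ref{F:contig}. Hence
\begin{equation}\label{eq:qq}
q(s)-q_0(s)=o_P(b/\sqrt n)\quad\text{for each fixed }s .
\end{equation}

\textit{Step 3. Part (a).} Fix $s$ and $\eta>0$, and put $t=(s-\eta)/\sqrt n$. Lemma~\ref{lem:tilt} with $\ba(\bE)=\bu(\bg+\bE)$, followed by \eqref{eq:ubounds}, gives
\[
\PP\{\ip{\bu(\by^0-t\bV)}{\bV}\le-\eta b\}=\EE\,\Phi\Big\{(s-\eta)J_n-\frac{\eta b}{\|\bu\|_v}\Big\}+o(1)\ge\EE\,\Phi(sJ_n)-C\eta-o(1).
\]
On the event on the left, convexity gives $q_0(s)-q_0(s-\eta)\ge\eta^2b/\sqrt n$. By \eqref{eq:qq}, outside an event of vanishing probability we then have $q(s)>q(s-\eta)$. This forces every minimizer of the convex function $q$ to be at most $s$. Therefore
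\[
\PP\{\sqrt n(\htau-\tau)\le s\}\ge\EE\,\Phi(sJ_n)-C\eta-o(1).
\]
For the reverse bound, take $t=(s+\eta)/\sqrt n$. The event $\{\ip{\bu(\by^0-t\bV)}{\bV}>\eta b\}$ has probability at least $1-\EE\Phi(sJ_n)-C\eta-o(1)$. On it, outside an event of vanishing probability, $q(s)>q(s+\eta)$, so every minimizer of $q$ exceeds $s$.

Letting $\eta\to0$ proves the convergence for each $s$. By \eqref{eq:ubounds}, the functions $s\mapsto\EE\Phi(sJ_n)$ are within $o(1)$ of a tight, equicontinuous family of distribution functions. The convergence is therefore uniform.

\textit{Step 4. Part (b).} We have $S(\tau)=\ip{\bu}{\bV}+o_P(\|\bu\|_v)$. Given $\by^0$, apply \ref{F:be} and use $\EE\Delta(\bu)\to0$. This gives the normal limit, and the coverage follows from $\|\bu\|_v\le\|\bu\|/2$. For the length, note that the proof of \eqref{eq:slope} did not use $A$. Apply it with $t=\pm K/\sqrt n$, and recall from Step 2 that $\ip{\bu(\by^0-t\bD)}{\bpi}=o_P(b)$. Conclude as in the proof of Theorem~\ref{thm:rate}.

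\textit{Step 5. Part (c).} Let $T$ be either $\|\bu\|_v/b$ or $\ip{\bu}{\bpsi}_v/(b\sqrt n)$. Let $T_L$ be the same statistic after the entries of $\beps$ and $\bpsi$ are clipped to $[-L,L]$. Since $\bu(\cdot)$ is $O(b/\sqrt n)$-Lipschitz and bounded by $b$, we have $\sup_n\EE|T-T_L|\to0$ as $L\to\infty$. For the same reason, changing $\alpha n$ of the $\xi_i$ changes $T_L$ by at most $C_L\sqrt\alpha$. By the last statement of \ref{F:conc}, $T_L$ is within $o_P(1)$ of its median. The same is then true of $T$. By \eqref{eq:ubounds}, $J_n=j_n+o_P(1)$ for constants $j_n\asymp1$, and (c) follows from (a).
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:cre}]
Let $\bD'$ have independent Bernoulli$(n_1/n)$ entries, and put $\bV=\bD'-\bpi$. Obtain $\bD$ by flipping a uniformly random smallest set of entries that makes the sum equal to $n_1$. Then $\bD$ is completely randomized, and $\bD-\bD'$ is exchangeable with $\EE\|\bD-\bD'\|^2\le\sqrt n$. Put $\bp=\bD-\bV$. Since $\bu$ is orthogonal to $\bone$ and independent of $(\bD,\bD')$,
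\[
\EE\ip{\bu}{\bp}^2=\EE\ip{\bu}{\bD-\bD'}^2\le b^2\sqrt n/(n-1).
\]
So Step 2 holds with $\bp$ in place of $\bpi$. Steps 1 and 3 are unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}
\begin{proof}
On $\mathcal P_n(A)$ we have $\EE Q(\by^0)-Q(\bg)\ge\EE Q(\beps)-2b\|\bg\|\ge\kappa b\sqrt n$. The proof of Theorem~\ref{thm:rate} applies with the same constants to every sequence of such models. This gives the uniform upper bound.

For the lower bound, first take $\bpi=\bone/2$, $\bg=\bzero$, and $\tau\in\{0,c/\sqrt n\}$. The Hellinger distance between the two laws is at most $c\max_i\|\varphi_i'\|_{L^2}$, which is below $1/4$ for small $c$. Under one of them, any estimator errs by at least $c/(2\sqrt n)$ with probability at least $3/8$.

Next let $s=\kappa/8$ and $t=sA/(b\sqrt n)$, so that $t\to0$. Take $\tau=t$ and $\bpi=\bone/2$, and draw the $g_i$ independently from the Laplace density $\lambda(x)\propto e^{-|x|/s}$. Put $\bg'=\bg+t\bD$, so that $\by=\bg'+\beps$. Given $\bg'$, the $D_i$ are independent of each other and of $\beps$, with means
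\[
\pi_i'=\frac{\lambda(g_i'-t)}{\lambda(g_i')+\lambda(g_i'-t)},\qquad\Big|\pi_i'-\frac12\Big|\le\frac{t}{4s}.
\]
The same law of $(\bD,\by)$ is thus a mixture of models with $\tau=t$, and also a mixture of models with $\tau=0$ and nuisance parameters $(\bg',\bpi')$. We have $Q(\bpi')\le b\|\bpi'-\bone/2\|\le A$. Both $\|\bg\|/\sqrt n$ and $\|\bg'\|/\sqrt n$ tend in probability to $\sqrt2\,s<\kappa/2$. So both mixtures give mass $1-o(1)$ to $\mathcal P_n(A)$. For any estimator, some model in this set therefore gives an error of at least $t/2$ with probability at least $1/2-o(1)$. The larger of the two lower bounds is of order $r_n$.
\end{proof}

\section{Deferred proofs from Section~\ref{sec:applications}}\label{sec:proofs.applications}

\subsection{Proof of Theorem~\ref{thm:relu}}
The upper bounds in \eqref{eq:three} use the Radon representation of shallow networks \citep{ongie,mao}. The lower bound uses the slab method of \citet{gluskin} and the projection of a Gaussian vector onto a convex set, as in \citet{rothvoss}.

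\begin{proof}
Constants may depend on $d$ and $c_1$, and $n$ is large. Put $q=c_1n^{-1/d}$. For $\theta\in\Sph^d$, let $\bs_\theta\in\RR^n$ have entries $\{\theta^\top(\bx_i,1)\}_+$.

\textit{Step 1. The Lipschitz constant.} Let $h\in C_c^\infty(\RR^d)$ have Fourier transform $\widehat h$. Fourier inversion in polar coordinates gives
\[
h(\bx)=\int_{\Sph^{d-1}}F_{\bw}(\bw^\top\bx)\,d\bw,\qquad F_{\bw}(s)=\frac1{2(2\pi)^d}\int_{\RR}|r|^{d-1}\widehat h(r\bw)e^{\mathrm irs}\,dr,
\]
where each $F_{\bw}$ is real and smooth. For $|s|\le1$, Taylor's formula reads
\[
F(s)=F(-1)+F'(-1)(s+1)_++\int_{-1}^1F''(a)(s-a)_+\,da .
\]
Any representation of $h$ by smooth ridge profiles $F_{\bw}$ therefore yields
\begin{equation}\label{eq:ridge}
\|h\|_{\cH}\le\sqrt2\int_{\Sph^{d-1}}\Big\{|F_{\bw}'(-1)|+\int_{-1}^1|F_{\bw}''|\Big\}\,d\bw .
\end{equation}
The integrand is at most $C(\|F_{\bw}'\|_{L^2}+\|F_{\bw}''\|_{L^2})$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
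\begin{equation}\label{eq:sobolev}
\|h\|_{\cH}^2\le C\int_{\RR^d}\big(\|\ba\|^{d+1}+\|\ba\|^{d+3}\big)|\widehat h(\ba)|^2\,d\ba .
\end{equation}
Fix a smooth $\chi$ supported in the open ball of radius $1/2$, with $\chi(\bzero)=1$. Given $\bz\in\RR^n$, put $h(\bx)=\sum_iz_i\chi\{(\bx-\bx_i)/q\}$. The summands have disjoint supports, and $h(\bX)=\bz$. Disjointness gives $\int\|\ba\|^m|\widehat h|^2\le C_mq^{d-m}\|\bz\|^2$ for even $m\ge0$. The Cauchy--Schwarz inequality extends this to odd $m$. By \eqref{eq:sobolev}, $Q(\bz)\le Cq^{-3/2}\|\bz\|$, which is the first bound in \eqref{eq:three}.

\textit{Step 2. The cost of one spike.} Now let $F_{\bw}$ be the profiles of $\chi$. The Fourier transform of $F_{\bw}''$ is a constant multiple of $|r|^{d+1}\widehat\chi(r\bw)$. This function and its derivative are bounded in $L^2$ uniformly in $\bw$. Hence $\|F_{\bw}''\|_{L^1(\RR)}\le C$, and clearly $\|F_{\bw}'\|_\infty\le C$. The function $\chi\{(\bx-\bx_i)/q\}$ interpolates $\be_i$ and has profiles $s\mapsto F_{\bw}\{(s-\bw^\top\bx_i)/q\}$. By \eqref{eq:ridge}, $Q(\be_i)\le C/q$, which is the second bound in \eqref{eq:three}.

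\textit{Step 3. Neurons are affine on most cells.} Partition $\RR^d$ into cubes of side $H=\Lambda n^{-1/d}$. Choose the constant $\Lambda$ so that at most $n/\{2(d+1)\}$ cubes meet the unit ball. Let $\bP$ be the orthogonal projection onto the complement of the space of vectors $h(\bX)$ with $h$ affine on each cube. Then $\bP\bone=\bzero$, and $\bP$ has rank at least $n/2$.

By separation, each cube contains at most $C$ of the $\bx_i$. A hyperplane meets at most $CH^{1-d}$ of the cubes that meet the ball, and these contain at most $CnH$ of the $\bx_i$. A neuron is affine on every cube that its hyperplane misses, and it oscillates by at most $\sqrt d\,H$ on any cube. Two neurons differ by at most $\sqrt2\|\theta-\theta'\|$ on the ball. With $\gamma=C\sqrt n\,H^{3/2}$, it follows that
\begin{equation}\label{eq:increments}
\|\bP\bs_\theta\|\le\gamma,\qquad\|\bP(\bs_\theta-\bs_{\theta'})\|\le\gamma\|\theta-\theta'\|/H .
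\end{equation}

\textit{Step 4. The cost of noise.} For $j\ge0$, let $T_j$ be a $2^{-j}H$-net of $\Sph^d$ with $|T_j|\le C2^{jd}n$. To $\theta\in T_0$ attach the vector $\bP\bs_\theta$. To $\theta\in T_j$ with $j\ge1$ attach $\bP(\bs_\theta-\bs_{\theta'})$, where $\theta'$ is a nearest point of $T_{j-1}$. By \eqref{eq:increments}, each vector $\bw$ attached at level $j$ has norm at most $2^{1-j}\gamma$. Let $\mathcal K$ be the closed convex set of $\ba\in\RR^n$ such that
\[
|\ip{\ba}{\bw}|\le L(j+1)2^{1-j}\gamma\quad\text{for all }j\text{ and all }\bw\text{ attached at level }j .
\]
By \ref{F:sidak}, for a large enough constant $L$,
\[
\PP(\bzeta\in\mathcal K)\ge\prod_{j\ge0}\big\{1-e^{-L^2(j+1)^2/2}\big\}^{C2^{jd}n}\ge e^{-n/200}.
\]
If $\ba\in\mathcal K$, then telescoping gives $|\ip{\bP\ba}{\bs_\theta}|\le8L\gamma$ for all $\theta\in\bigcup_jT_j$, and hence for all $\theta\in\Sph^d$. Since $\bP\bone=\bzero$, we obtain
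\[
\ip{\bP\ba}{\bz}\le8L\gamma\,Q(\bz)\quad\text{for all }\ba\in\mathcal K\text{ and }\bz\in\RR^n .
\]
Let $\ba$ be the point of $\mathcal K$ nearest to $\bzeta$. The distance $\|\bzeta-\ba\|$ is a $1$-Lipschitz function of $\bzeta$ that vanishes with probability at least $e^{-n/200}$. By \ref{F:conc}, its mean is at most $\sqrt n/10$, and its second moment is at most $n/100+1$. Therefore
\[
8L\gamma\,\EE Q(\bzeta)\ge\EE\|\bP\bzeta\|^2-\EE\big[\|\bzeta-\ba\|\,\|\bzeta\|\big]\ge n/4 .
\]
This is the third bound in \eqref{eq:three}.

\textit{Step 5. Part (a).} Take $b=Cn^{3/(2d)}$ from Step 1. For any $\eta>0$, some $h\in C_c^\infty(\RR^d)$ is within $\eta$ of $g$ on the ball. Then $Q(\bg)\le\|h\|_{\cH}+\eta b\sqrt n$, so $Q(\bg)=o(b\sqrt n)$. Lemma~\ref{lem:transfer} gives Assumption~\ref{as:cost}. By Proposition~\ref{prop:dual}, every subgradient $\bu$ of $Q$ satisfies $\|\bu\|_\infty\le Cn^{1/d}=o(b)$ and $|\ip{\bu}{\bpi}|\le\|\pi\|_{\cH}=o(b)$. Apply Theorem~\ref{thm:clt}.

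\textit{Step 6. Part (b).} After division by $\lambda$, the profile objective is the Moreau envelope
\[
Q_\lambda(\bz)=\min_{\bz'}\big\{Q(\bz')+\|\bz-\bz'\|^2/(2\lambda)\big\}.
\]
Its gradient is $1/\lambda$-Lipschitz and is a subgradient of $Q$ at the minimizer. So $Q_\lambda$ is $b$-Lipschitz and satisfies \eqref{eq:conditions}. Since $Q-\lambda b^2/2\le Q_\lambda\le Q$, it satisfies Assumption~\ref{as:cost} with $\kappa/2$. Apply Theorem~\ref{thm:clt}, including part (c) when $\lambda\asymp\sqrt n/b$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:ols}}
\begin{proof}
Rescale so that $\|\bG\|=1$. Since $(\tr\bG)^2/n\le\sum_{i,j}G_{ij}^2\le n$, both $\sum_iv_iG_{ii}$ and $\sum_{i,j}v_iG_{ij}^2\sigma_j^2$ are of order $n$. Hence $s_n\asymp n^{-1/2}$.

Apply Theorem~\ref{thm:be} with $t=xs_n$. The dual residual is a positive multiple of $\ba=\bG(\beps+\bg-t\bpi)$, and the multiple cancels in \eqref{eq:be}. As $\bG^2\preceq\bG$, both $\|\bG\bg\|$ and $\|\bG\bpi\|$ are $o(\sqrt n)$. In the quadratic forms $\|\bG\beps\|_v^2$ and $\ip{\bG\beps}{\bpsi}_v$, the off-diagonal part has mean zero and variance $O(n)$, and the diagonal part obeys the weak law of large numbers. Thus
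\[
\|\ba\|_v^2=\sum_{i,j}v_iG_{ij}^2\sigma_j^2+o_P(n),\qquad\ip{\ba}{\bpsi}_v=\sum_iv_iG_{ii}+o_P(n),\qquad\ip{\ba}{\bpi}=\bpi^\top\bG\bg+o_P(\sqrt n).
\]
For any $\eta>0$, split each $\varepsilon_i$ into a bounded centered part and a remainder with second moment at most $\eta^2$. The rows of $\bG$ have norm at most one. By Hoeffding's inequality, $\EE\|\bG\beps\|_\infty\le C_\eta\sqrt{\log n}+\eta\sqrt n$. So $\EE\Delta(\ba)\to0$.

The argument of $\Phi$ in \eqref{eq:be} is therefore $x-\{1+o_P(1)\}B_n/s_n+o_P(1)$. Passing to subsequences along which $B_n/s_n$ converges in $[-\infty,\infty]$ completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:robust}}
\begin{proof}
By Proposition~\ref{prop:dual}(a), every subgradient satisfies $\|\bu\|_\infty\le1$ and $\ip{\bu}{\bpi}=0$. So $Q$ is Lipschitz with $b=\sqrt n$, and \eqref{eq:conditions} holds. Since $Q(\bg)=0$ and $Q(\by^0)=Q(\beps)\ge0$, it remains to show that $Q(\beps)\ge cn$ with high probability.

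With high probability, $\|\beps\|_1\le2\sigma_+n$. Let $0<\eta<\sigma_+$. The $\ell_1$-ball of radius $3\sigma_+n$ in $\colsp(\bW)$ has an $\eta n$-net of size at most $(9\sigma_+/\eta)^p$. If $\|\beps\|_1\le2\sigma_+n$ and $\beps$ is within $\ell_1$-distance $\eta n$ of $\colsp(\bW)$, then $\beps$ is within $2\eta n$ of this net. An $\ell_1$-ball of radius $2\eta n$ has volume at most $(4e\eta)^n$. This event thus has probability at most
\[
(9\sigma_+/\eta)^p\,(4e\eta\|f\|_\infty/\sigma_-)^n\le(C\eta^{c_2})^n,
\]
which tends to zero for small $\eta$. By convexity, $\ell(x)\ge c_\eta(|x|-\eta/2)$ for some $c_\eta>0$. Hence $Q(\beps)\ge c_\eta\eta n/2$ with high probability.

Finally, suppose that $\ell'$ is $K$-Lipschitz. The convex conjugate of $Q$ is $\sum_i\ell^*(u_i)$ restricted to $\bW^\top\bu=\bzero$, which is $1/K$-strongly convex. So $\nabla Q$ is $K$-Lipschitz, and Theorem~\ref{thm:clt}(c) applies.
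\end{proof}

\subsection{Proof of Proposition~\ref{prop:efficient}}
\begin{proof}
By Theorem~\ref{thm:clt}(a), $\EE\Phi(J_n/\sqrt{I_n})\to\Phi(1)$ and $J_n/\sqrt{I_n}\le1+o_P(1)$. Hence $J_n=\sqrt{I_n}+o_P(1)$. The variables $\psi_i(\varepsilon_i)$ and $\varepsilon_i$ have the same sign. On the event $J_n>0$, the Cauchy--Schwarz inequality gives
\[
nJ_n^2\le\sum_iv_i\psi_i(\varepsilon_i)^2\,\ind\{u_i\varepsilon_i>0\}.
\]
Since $\|\bpsi\|_v^2=nI_n+o_P(n)$, the average $n^{-1}\sum_iv_i\psi_i(\varepsilon_i)^2\ind\{u_i\varepsilon_i\le0\}$ tends to zero in probability. By uniform integrability, it also tends to zero in mean.

Because $\widehat y_i$ minimizes $Q$ in its $i$-th argument, the subgradient inequality gives $u_i(\widehat y_i-y_i^0)\le0$. So $u_i\varepsilon_i\le0$ whenever $\varepsilon_i$ lies strictly between $0$ and $\widehat y_i-g_i$. Now $\widehat y_i$ is independent of $\varepsilon_i$, and $\psi^2f$ is positive away from zero. Therefore
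\[
\EE\big[v_i\psi_i(\varepsilon_i)^2\,\ind\{u_i\varepsilon_i\le0\}\big]\ge c_\eta\,\PP(|\widehat y_i-g_i|>\eta)
\]
for a constant $c_\eta>0$. Averaging over $i$ proves the claim.
\end{proof}

\end{document}
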